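# The phase diagram and asymptotics of the elliptic soliton gas for the derivative NLS equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Wang described the asymptotics of a derivative NLS soliton gas whose spectrum fills an ellipse. Their long-time theorems assume that a $g$-function exists and behaves in a prescribed way. We prove that it exists and is unique for every ellipse and every ray, classify its shapes, and show that there are finitely many sectors. For analytic zero-free densities we deduce long-time asymptotics without those assumptions; for two open classes of ellipses these cover every sector. As $x\to-\infty$, we improve the error $O(|x|^{-1})$ to an exponentially small one under an explicit inequality on the foci. When the inequality is reversed, the true error can be of order $|x|^{-1/2}$.

## 1. Introduction

### 1.1 Setting

Consider the Gerdjikov–Ivanov equation
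$$iu_t+u_{xx}-iu^2\bar u_x+\tfrac12|u|^4u=0 .$$
Let $\mathcal D$ be an elliptic domain with foci $E_1\ne E_2$ and with closure in the open first quadrant. Let $u_N$ be $N$-soliton solutions whose eigenvalues $z_j$ equidistribute in $\mathcal D$, with norming constants $c_j=|\mathcal D|f(z_j)/(\pi N)$. The *elliptic soliton gas* is $u=\lim u_N$. We assume:

**(H)** $f$ is holomorphic and zero-free near $\{z\neq0:\ 0\le\arg z<\pi/2\}$.

We work with $\lambda=z^2$ in the upper half-plane $\mathbb H$. The points $A_j=E_j^2$ are the *anchors*, labelled so that $\operatorname{Re}A_2\le\operatorname{Re}A_1$. Put
$$c=\tfrac12\operatorname{Re}(A_1+A_2),\qquad \delta=\frac{|A_1-A_2|}{|A_1-\bar A_2|},$$
$$4\mathfrak d=(\operatorname{Im}A_1-\operatorname{Im}A_2)^2+|A_1-\bar A_2|^2\,(1-2\mathbf E/\mathbf K),\tag{1}$$
where $\mathbf K,\mathbf E$ are the complete elliptic integrals with parameter $1-\delta^2$.

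### 1.2 Previous results

Wang and Wang [WW] treat ellipses with $\operatorname{Re}E_1=\operatorname{Re}E_2$. Their Theorem 1.1 states that $u(x,0)$ is an elliptic wave up to $O(|x|^{-1})$ as $x\to-\infty$.

Their Theorems 1.2 and 1.3 state finite-gap asymptotics with error $O(t^{-1})$. As $\xi=x/t$ increases, the genera are $1,1,2,3$ or $1,3$, followed by the vacuum. These two theorems are conditional. Sections 5.1 and 5.4 of [WW] assume:

- transversality and monotonicity of the transitions, and absence of further degenerations;
- the sign inequalities for the $g$-function;
- non-vanishing of the modulation Jacobian and of the theta denominators.

For focusing NLS with foci on the imaginary axis, see Orsatti [O] and Bertola, Grava and Orsatti [BGO]. The latter prove solvability and an exponentially small error as $x\to-\infty$. Yan, Geng and Wei [YGW] treat an NLS gas on a general segment, with errors $O(|x|^{-1})$ and $O(t^{-1})$. They assume $\mathfrak d>0$ and, for long times, a codimension-one relation between the endpoints.

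Related extremal contours were constructed by Kamvissis and Rakhmanov [KR] and, for the external field $-\operatorname{Im}\lambda$, by Bertola and Tovbis [BT].

### 1.3 Results

Let $\vartheta=2\lambda^2+\xi\lambda$, $\varphi=\operatorname{Im}\vartheta$ and $\mathsf A=\{A_1,A_2\}$. The following definition lists what steepest descent requires of $h=\operatorname{Im}(\vartheta+g)$.

A *phase function* is a continuous real function $h$ on $\overline{\mathbb H}$ with three properties.

- **(P1)** $h=0$ on $\mathbb R$, and $h-\varphi\to0$ at infinity.
- **(P2)** $h$ is harmonic in $\mathbb H\setminus K$, where $K$ is a compact finite union of analytic arcs, the *bands*. Near all but finitely many points of $K$ we have $h=-|\tilde h|$ and $K=\{\tilde h=0\}$, with $\tilde h$ harmonic and $\nabla\tilde h\ne0$.
- **(P3)** $y=\prod_{A\in\mathsf A}(\lambda-A)^{1/2}$ has a holomorphic branch on $\{h<0\}$ which changes sign across every band.

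**Theorem A (phase diagram).** Let $A_1\neq A_2$ be any two points of $\mathbb H$.

**(a)** For each real $\xi$ there is exactly one phase function $h_\xi$, and $|h_\xi-h_{\xi'}|\le|\xi-\xi'|\operatorname{Im}\lambda$. The function $Q_\xi=(2i\,\partial_\lambda h_\xi)^2$ is rational.

The zero set of $h_\xi$ is $\mathbb R\cup\Gamma\cup K$. Here $\Gamma$ is an arc from a real point $\zeta$ to infinity, and $\Omega^+=\{h_\xi>0\}$ is the domain to its right. The set $K$ is one of the following:

- empty;
- a *floating* arc joining the anchors (its *tips*), disjoint from $\mathbb R\cup\Gamma$;
- one or two *whiskers*, that is, arcs from an anchor (the *tip*) to a point of $\mathbb R\cup\Gamma$ (the *root*), disjoint except possibly at their roots.

Anchors that are not tips lie in $\overline{\Omega^+}$.

**(b)** Call $\xi$ *regular* if the roots differ from each other and from $\zeta$, and anchors that are not tips lie in $\Omega^+$. After finitely many points are removed, the $\xi$-axis splits into intervals (*sectors*) on each of which $\xi$ is regular and the configuration has constant type.

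**(c)** $K$ is empty exactly when $\xi\ge\xi_{\rm vac}=-4\operatorname{Re}A_2$. It is a single whisker with non-real root when
$$0<\xi_{\rm vac}-\xi<4\min\{\operatorname{Re}(A_1-A_2),\ \sqrt2\operatorname{Im}A_2\}.$$
In the leftmost sector, $K$ is floating if $\mathfrak d>0$ and has two real roots if $\mathfrak d<0$.

**(d)** In a sector, let the *contact segment* $S\subset\mathbb R$ join the two real roots, or the only real root and $\zeta$. If no root is real, put $S=\emptyset$. Then $S\subset[\operatorname{Re}A_2,\infty)$. There is an absolute constant $\delta_0>0$ such that $S=\emptyset$ in every sector if $\delta\le\delta_0$.

Let $\mathcal U$ be the finite-gap function attached to the Riemann surface of $\sqrt{Q_\xi}$. It is defined in §5.

**Theorem B (long time).** Assume (H). Let $\xi=x/t$ range over a compact subset of a sector on which $S\subset(0,\infty)$, where $S$ may be empty. Then, uniformly as $t\to+\infty$, the difference $u-\mathcal U$ is as follows.

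| $K$ | genus | $u-\mathcal U$ |
|---|---|---|
| empty ($\mathcal U=0$) | – | exponentially small |
| floating | 1 | $O(e^{2t\,h_\xi(d)})$ |
| one whisker, non-real root | 1 | $O(t^{-1})$ |
| two whiskers, non-real roots | 3 | $O(t^{-1})$ |
| one whisker, real root | 0 | $O(t^{-1/2})$ |
| two whiskers, one real root | 2 | $O(t^{-1/2})$ |
| two whiskers, real roots | 1 | $O(t^{-1/2})$ |

Here $d$ is the unique zero of $Q_\xi$ in $\mathbb H$, and $h_\xi(d)<0$. By Theorem A(d), this covers **all but finitely many rays** if $\arg E_1,\arg E_2<\pi/4$, and also if $\delta\le\delta_0$.

**Theorem C (large $x$).** Assume (H) and let $x\to-\infty$. Let $p$ be the quasi-momentum of §4.1 and $\varrho$ the density in (3).

1. If $\mathfrak d>0$, then $u(x,0)=\mathcal U(x)+O(e^{-\kappa|x|})$, where $\kappa=2|\operatorname{Im}p(c+i\sqrt{\mathfrak d})|>0$.
2. If $\mathfrak d<0$ and $c>\sqrt{-\mathfrak d}$, then $u(x,0)=\mathcal U(x)+O(|x|^{-1/2})$. If moreover $|\varrho|$ takes different values at the two points $z=(c\pm\sqrt{-\mathfrak d})^{1/2}$, then no almost periodic function approximates $u(x,0)$ with error $o(|x|^{-1/2})$.

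Besides removing assumptions and improving error terms, these theorems correct [WW] in two places.

- All ellipses in [WW] have $\operatorname{Re}A_2<\operatorname{Re}A_1$. So the sector next to the vacuum has genus one, not three.
- The bound $O(|x|^{-1})$ fails for some of those ellipses. For $E_1=1+i\epsilon$ and $E_2=1+i/2$ we have $\mathfrak d\to-1/64$ and $c\to7/8$ as $\epsilon\to0$. For small $\epsilon$, all of Theorem C(2) applies to at least one of $f=1$ and $f=e^z$.

**Scope.** Hypothesis (H) asks for more analyticity than [WW] states. Some continuation of $f$ is needed there too, because the bands leave the focal segment; [YGW] assumes it explicitly. We do not prove asymptotics on the transition rays, at $t=0$ when $\mathfrak d=0$, or when $S$ meets $(-\infty,0]$. In the last case the function $D$ in (4) can vanish or be negative. We also do not determine the order of the intermediate sectors.

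**Method.** We realize $h$ as a harmonic map from a double cover of $\mathbb H$ to a tripod. This borrows from Wolf's approach to Jenkins–Strebel differentials [W] and from the segregation inequalities of Conti, Terracini and Verzini [CTV]. The asymptotic analysis uses the Deift–Zhou method [DZ].

## 2. The gas and its Riemann–Hilbert problem

Write $\theta=x\lambda+2t\lambda^2$ and $F^*(\lambda)=\overline{F(\bar\lambda)}$. The first row of the $N$-soliton matrix of [WW, §2.1] has the form $(a(\lambda),z\,b(\lambda))$. Its residue conditions read
$$a(\lambda)=1+\int\frac{\mu\,e^{2i\theta(\mu)}b(\mu)}{\lambda-\mu}\,d\sigma(\mu),\qquad b(\lambda)=-\int\frac{e^{-2i\theta(\bar\mu)}a(\bar\mu)}{\lambda-\bar\mu}\,d\bar\sigma(\mu),\tag{2}$$
with $\sigma$ the measure giving mass $2c_j$ to $z_j^2$. The potential is $u=2i\lim_{\lambda\to\infty}\lambda b$.

The next result removes the invertibility hypothesis of [WW, Theorem 2.4]. Its proof is a version of Zhou's vanishing lemma [Z].

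**Proposition 1.** For every finite complex measure $\sigma$ with compact support in $\mathbb H$ and all real $x,t$, system (2) has a unique solution. If $\sigma_N\to\sigma$ weakly, with supports in a fixed compact subset of $\mathbb H$, then $u_N\to u$ locally uniformly with all derivatives.

*Proof.* Choose a closed disc in $\mathbb H$ with the supports in its interior. Take $b$ in its disc algebra and $a$ in that of the conjugate disc. The integral operators in (2) are compact, so it suffices to treat the homogeneous system.

Near $\overline{\mathbb H}$ the functions $b$ and $a^*$ are holomorphic, and
$$\bar\partial a=\pi\lambda e^{2i\theta}b\,\sigma,\qquad \bar\partial b^*=-\pi e^{2i\theta}a^*\sigma .$$
Hence $aa^*+\lambda bb^*$ is holomorphic there, and by symmetry it is entire. In the homogeneous case it tends to $0$ at infinity, so it vanishes. For $\lambda>0$ it equals $|a|^2+\lambda|b|^2$, so $a=b=0$.

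The operators are entire in $(x,t)$. They converge in norm as $\sigma_N\to\sigma$, locally uniformly in $(x,t)\in\mathbb C^2$, because the unit ball is equicontinuous on the supports. Thus $u_N\to u$ locally uniformly near $\mathbb R^2$ in $\mathbb C^2$. ∎

For the solution of (2) itself, the same argument gives $aa^*+\lambda bb^*=1$.

For $G$ holomorphic near $\overline{\mathcal D}$, the quadrature identity of the ellipse [WW, §§2.3–2.4] is
$$\frac1\pi\iint_{\mathcal D}Gf\,d^2z=\frac1{2\pi i}\int_{E_1}^{E_2}G\varrho_+\,dz,\qquad \varrho=C_{\mathcal D}\,f(z)\sqrt{(z-E_1)(z-E_2)},\tag{3}$$
with a constant $C_{\mathcal D}\ne0$.

Let $\gamma\subset\mathbb H\cup(0,\infty)$ be a simple arc joining the anchors. Put $w_\gamma(\lambda)=-z\varrho(z)$, where the square root is asymptotic to $z$ and is cut along the preimage of $\gamma$. Define
$$L(s)=\begin{pmatrix}1&0\\ s&1\end{pmatrix},\quad U(s)=\begin{pmatrix}1&s\\0&1\end{pmatrix},\quad J(s)=\begin{pmatrix}0&-1/s\\ s&0\end{pmatrix},\quad \Lambda=\begin{pmatrix}0&1\\-\lambda&0\end{pmatrix}.$$
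The *reflection* of a matrix function $M$ is $\Lambda M^*\Lambda^{-1}$. Every right multiplication made in $\mathbb H$ will be accompanied by its reflection in the lower half-plane.

The matrix with rows $(a,b)$ and $(-\lambda b^*,a^*)$ equals its own reflection and has determinant one. Multiply it on the left by a constant lower triangular matrix to obtain $Y_0$ with $Y_0(\infty)=I$. By (2) and (3), $Y_0$ has jump $L(w_{\gamma_0,+}e^{2i\theta})$ on the image $\gamma_0$ of the focal segment.

For general $\gamma$, write $w=w_\gamma$ and set
$$Y=Y_0\,L\big(\tfrac12(w-w_{\gamma_0})e^{2i\theta}\big)\quad\text{in }\mathbb H .$$
Then $Y$ is bounded and $u=2i\lim\lambda Y_{12}$. It has jump $L(w_+e^{2i\theta})$ on $\gamma\cap\mathbb H$ and the reflected jump below.

Suppose $\gamma$ runs along a real segment $S$, oriented to the right. Near $S$ let $w$ denote the continuation of $w_+$, and put $\tilde w=w^*/\lambda$. The jump on $S$ is
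$$U(\tilde we^{-2i\theta})L(we^{2i\theta})=L\Big(\frac{we^{2i\theta}}D\Big)D^{\sigma_3}U\Big(\frac{\tilde we^{-2i\theta}}D\Big),\qquad D=1+w\tilde w .\tag{4}$$
On $S\subset(0,\infty)$ we have $D=1+|\varrho|^2$.

## 3. Proof of Theorem A(a)

In this section $\mathsf A$ may also consist of a single point.

### 3.1 Uniqueness

Let $\widetilde{\mathbb H}$ be the double cover of $\mathbb H\setminus\mathsf A$ on which $y$ is single-valued. A phase function defines three nonnegative functions on $\widetilde{\mathbb H}$, at most one of which is positive at any point:

- $h_0=\max(h,0)$;
- $h_1=\max(-h,0)$ on the sheet selected by (P3), and $0$ on the other sheet;
- $h_2=\max(-h,0)-h_1$.

Put $\hat h_i=2h_i-(h_0+h_1+h_2)$. Near every zero of $h$ outside a discrete set, exactly two of the three functions are present, say $h_i$ and $h_j$, and $h_i-h_j$ is harmonic. On the bands this follows from (P2) and (P3). There $\hat h_i=-\hat h_j$ is harmonic, and the third function equals $-|\hat h_i|$. Isolated points are removable. So each $\hat h_i$ is superharmonic, and it is harmonic where $h_i>0$.

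Let $h,h'$ be phase functions for $\xi,\xi'$. By Schwarz reflection, $h=\operatorname{Im}(\vartheta+O(1/\lambda))$ near infinity, so $\{h<0\}$ is connected there. We may therefore assume that $h$ and $h'$ select the same sheet near infinity.

The function $\Delta=\sum_i|h_i-h_i'|$ descends to $\mathbb H$ and dominates each $|\hat h_i-\hat h_i'|$. At a point where $\Delta>0$, we may assume by symmetry that some $h_i$ is the largest of the six values. Then $\Delta=\hat h_i-\hat h_i'$ at that point, and the right side is subharmonic nearby. Hence $\Delta$ is subharmonic.

It vanishes on $\mathbb R$ and equals $|h-h'|$ near infinity. The maximum principle gives
$$|h-h'|\le\Delta\le|\xi-\xi'|\operatorname{Im}\lambda .$$

### 3.2 Existence

Let $\mathcal H$ be the completion of $C_c^\infty(\mathbb H)$ in the norm $\|\nabla v\|_2$. Call $v\in\mathcal H$ *admissible* if $h=\varphi+v$ satisfies $\max(-h,0)=|\omega|$ for some $\omega\in H^1_{\rm loc}(\widetilde{\mathbb H})$ that is odd under the exchange of sheets.

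Admissible functions exist: take $v=-\chi\varphi$, with $\chi$ a cutoff equal to $1$ on a large half-disc. The admissible set is weakly closed, by $|\nabla\omega|\le|\nabla h|$ and Rellich's theorem. Let $v$ minimize $\|\nabla v\|_2$ in this set. We show that $h=\varphi+v$ is a phase function.

*Step 1: $h$ is superharmonic.* If $\psi\ge0$ is a test function, then $v+\psi$ is admissible: replace $\omega$ by $\operatorname{sgn}\omega\cdot\max(|\omega|-\psi,0)$. Minimality gives the claim.

*Step 2: $Q=(2i\,\partial_\lambda h)^2$ is rational.* Let $V$ be a compactly supported vector field, tangent to $\mathbb R$ and zero near $\mathsf A$. Composing $h$ with its flow preserves admissibility. Since $\varphi$ is harmonic, the change in $\|\nabla v\|_2^2$ equals the local change in $\int|\nabla h|^2$. The first variation gives $\operatorname{Re}\int_{\mathbb H}Q\,\bar\partial V=0$.

By Weyl's lemma, $Q$, extended by $Q=Q^*$, is holomorphic off $\mathsf A\cup\bar{\mathsf A}$. It is locally integrable, so its poles are at most simple. Average $Q=(\vartheta'+2i\,\partial_\lambda v)^2$ over the disc of radius $|\lambda|/2$ about $\lambda$. Since $\nabla v\in L^2$, we get $Q-\vartheta'^2\to0$. Thus
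$$Q=\vartheta'^2+O(1/\lambda).\tag{5}$$

Now $|\nabla h|=|Q|^{1/2}\in L^3_{\rm loc}$, so $h$ and $\omega$ are continuous. Small perturbations supported in $\{h\ne0\}$ are admissible, so $h$ is harmonic there. The sign of $\omega$ selects a branch of $y$ on $\{h<0\}$. In particular $h\ge0$ on $\mathsf A$.

*Step 3: local structure.* Use the local coordinate $\Phi=\int\sqrt Q\,d\lambda$, and call the level curves of $\operatorname{Im}\Phi$ *horizontal*. We have $\nabla h=\pm\nabla\operatorname{Im}\Phi$ almost everywhere. So on a coordinate rectangle $h$ is a function of $\operatorname{Im}\Phi$ with slopes $\pm1$, and this function is concave by Step 1. It is therefore affine or has exactly one corner. At a corner $h=0$, because $h$ is harmonic where it is nonzero.

The function $\omega$ changes sign across a corner. Otherwise $v-\psi$ would be admissible for all $\psi\ge0$ supported nearby, and $h$ would be subharmonic there.

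A profile with a corner has only one zero. Apply this in the sectors around a point of $Z=\{h=0\}$ at which $Q$ has order $j\ge-1$. Near that point, $Z$ consists of exactly the $j+2$ horizontal rays, counted after reflection if the point is real. Hence $Z$ is a locally finite graph, and $Q\ge0$ on $\mathbb R$.

*Step 4: infinity.* By (5), near infinity we can take $\Phi=\vartheta+O(1/\lambda)$. There $\nabla(h-\operatorname{Im}\Phi)\in L^2$, so the set where $\nabla h=-\nabla\operatorname{Im}\Phi$ has finite area in the $\Phi$-plane. By Step 3 this set is a union of horizontal half-lines, so it is null. Thus $h=\operatorname{Im}\Phi$ near infinity.

Properties (P1)–(P3) follow, with $K$ the closure of the set of corners.

### 3.3 The shape

By the maximum principle every component of $\{h\ne0\}$ is unbounded. So there are exactly two components $\Omega^\pm$, and $Z$ contains no cycle. The only unbounded edge in $\mathbb H$ separates $\Omega^+$ from $\Omega^-$. It therefore belongs to a unique path $\Gamma\subset Z$ from $\mathbb R$ to infinity. Every other edge in $\mathbb H$ has the same component on both sides. It is thus a band and lies to the left of $\Gamma$.

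Each tree of bands in the open left domain has at most one end on $\mathbb R\cup\Gamma$. Its other ends are poles of $Q$, hence anchors. By (P3), a point of that domain has odd degree exactly when it is an anchor. A vertex of degree at least three would have degree exactly three, with both anchors as ends of its tree, and this violates the parity rule. So each tree is an arc, and each anchor in the left domain is a tip. This proves Theorem A(a). ∎

We record three consequences.

First, $Q_\xi$ is continuous in $\xi$, by the Lipschitz bound.

Second, we can count the zeros of $Q$ using (5) and Step 3. For whiskers with tips $A$ and roots $B$,
$$Q=16(\lambda-\zeta)^2\prod_{\rm whiskers}\frac{(\lambda-B)(\lambda-\bar B)}{(\lambda-A)(\lambda-\bar A)}.\tag{6}$$
In the floating case $Q$ has double zeros at $\zeta,d,\bar d$, where $d\in\mathbb H\setminus Z$.

Third, $\Phi$ maps $\Omega^+$ conformally onto a half-plane, since $h$ is positive there and vanishes on the whole finite boundary. In particular $h(d)<0$. In the whisker cases $\Omega^-$ is simply connected, and it too is mapped onto a half-plane.

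Uniqueness also gives a converse. By the *shape* of a zero set we mean its type under orientation-preserving homeomorphisms of $\overline{\mathbb H}$, with the anchors marked.

**Lemma 2.** Let $Q$ be rational and nonnegative on $\mathbb R$, with simple poles lying in $\mathsf A\cup\bar{\mathsf A}$. Suppose that (5) holds and that $d\Phi=\sqrt Q\,d\lambda$ has real periods. Normalize $\operatorname{Im}\Phi$ to be odd under the exchange of sheets. If the zero set of $|\operatorname{Im}\Phi|$ in $\overline{\mathbb H}$ has one of the shapes in Theorem A(a), then $Q=Q_\xi$.

*Proof.* Take $\pm|\operatorname{Im}\Phi|$, with the plus sign to the right of $\Gamma$. This function satisfies (P1)–(P3). ∎

The function $Q_\xi$ itself satisfies these hypotheses. Indeed $h_\xi$, extended oddly to the lower half-plane and to the second sheet, is single-valued.

## 4. Proof of Theorem A(b)–(d)

### 4.1 The quasi-momentum

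On any of our surfaces, let $dp$ be the differential with real periods that equals $\pm(1+O(\lambda^{-2}))\,d\lambda$ at the two infinities and is holomorphic elsewhere. Normalize $\operatorname{Im}p$ to be odd under the exchange of sheets. By symmetry it vanishes on $\mathbb R$. The maximum principle shows that $|\operatorname{Im}p|\le\operatorname{Im}\lambda$ and that the zero set of $|\operatorname{Im}p|$ in $\overline{\mathbb H}$ has no cycle.

On a genus-one surface $R^2=\prod_{j=1}^4(\lambda-e_j)$ we have
$$\operatorname{Im}\Phi=2\operatorname{Im}R+k\operatorname{Im}p,\qquad k=\xi+\sum e_j,\tag{7}$$
because the difference is bounded, harmonic and odd.

Let $\mathcal X_0$ be the surface with $R^2=\prod_j(\lambda-A_j)(\lambda-\bar A_j)$. On it,
$$dp=\frac{P\,d\lambda}R,\qquad P=(\lambda-c)^2+\mathfrak d,\qquad d\Phi=\frac{(R^2)'+kP}R\,d\lambda .\tag{8}$$
The constant $\mathfrak d$ is fixed by the vanishing of the purely imaginary period around $A_1,\bar A_1$. To obtain (1), subtract the exact form $d(R/(\lambda-A_2))$ and substitute
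$$\operatorname{sn}^2=\frac{(\lambda-A_1)(\bar A_1-A_2)}{(\lambda-A_2)(\bar A_1-A_1)}.$$
Up to a positive factor, $\mathfrak d$ is the quantity in [YGW, (3.8)].

In the zero set of $|\operatorname{Im}p|$ for $\mathcal X_0$, the anchors are the only points of $\mathbb H$ of odd degree. Counting ends as in §3.3 leaves two possibilities. If $\mathfrak d>0$, the zero set in $\mathbb H$ is one arc joining the anchors. If $\mathfrak d\le0$, it is two arcs from the anchors to the real zeros of $P$. In particular,
$$\operatorname{Im}p\ne0\ \text{ at non-real zeros of }P.\tag{9}$$

### 4.2 The leftmost sector

Define $\operatorname{Im}\Phi$ on $\mathcal X_0$ by (7), and fix a large half-disc. For $k\ll0$, the branch asymptotic to $\varphi$ is negative on the circular boundary in $\mathbb H$. Put $h=-|\operatorname{Im}\Phi|$ inside the half-disc and $h=\operatorname{Im}\Phi$ outside. This is a phase function: for (P3), select the sheet on which $\operatorname{Im}\Phi<0$.

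Hence $Q_\xi$ is given by (8) for $\xi\ll0$. Two zeros of $(R^2)'+kP$ tend to the zeros of $P$. If $\mathfrak d>0$ they lie off $Z$ by (9), so $K$ is floating. If $\mathfrak d<0$ they are real, so $K$ has two real roots.

### 4.3 One anchor

The one-anchor phases are those of the step problem for focusing NLS [BKS]. By a real translation and a dilation, let $\mathsf A=\{i\}$. For $\xi\ge0$ we have $h=\varphi$. For $\xi<0$ there is one whisker, with root $B=\alpha+i\beta$. Equations (5) and (6) give
$$\zeta+\alpha=-\xi/4,\qquad \beta^2=1-2\zeta\alpha .\tag{10}$$

If $\beta=0$, then $\xi\le-4\sqrt2$ and $\Phi=(2\lambda+\xi)\sqrt{\lambda^2+1}$.

Conversely, let $\xi\le-4\sqrt2$ and take this $\Phi$. The zero set of $|\operatorname{Im}\Phi|$ has no cycle. Two edges leave the positive real axis, and they end at $i$ and at infinity. In $\mathbb H$ the zero set meets the imaginary axis only at $i$, so $i$ lies to the left of the unbounded edge. Lemma 2 applies.

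Thus $B$ is non-real exactly for $-4\sqrt2<\xi<0$. On that interval $\alpha\neq0$, since $B\ne i$. By continuity of $Q_\xi$,
$$(\zeta,B)\to(0,i)\ \text{ as }\xi\uparrow0,\qquad (\zeta,B)\to(2^{-1/2},2^{-1/2})\ \text{ as }\xi\downarrow-4\sqrt2 .\tag{11}$$

Now return to two anchors. The function $\varphi$ is a phase function exactly when $\xi\ge\xi_{\rm vac}$. The one-anchor function for $A_2$ is superharmonic, hence at least $\varphi$. For $\xi>-4\operatorname{Re}A_1$ it is therefore positive at $A_1$, so it equals $h_\xi$. Together with §4.2, this proves (c).

### 4.4 Analytic dependence

**Lemma 3.** Suppose that at $\xi_0$ there are $n\in\{1,2\}$ whiskers and exactly one has a non-real root $B$. Write
$$Q=\frac{16\,P_n(\lambda)^2(\lambda-B)(\lambda-\bar B)}{\prod_{\rm tips}(\lambda-A)(\lambda-\bar A)},$$
with $P_n$ real and monic of degree $n$. Near $\xi_0$ there is a locally unique real-analytic family $(P_n,B)$ satisfying (5) and having real periods. Along it, $\partial_\xi d\Phi=dp$.

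*Proof.* The genus is $n$, and there are $n+2$ real unknowns. Condition (5) gives two equations. Periods over conjugation-invariant classes are automatically real, so reality of the periods gives $n$ more.

A vector in the kernel of the Jacobian varies $d\Phi$ by a holomorphic differential with real periods. Such a differential is zero, so the vector is zero. The implicit function theorem applies. Finally, $\partial_\xi d\Phi$ has the defining properties of $dp$. ∎

### 4.5 No irregular shape persists on an interval

Suppose that an irregular shape occurs for all $\xi$ in an open interval. There are five cases.

**Case 1: an anchor $A'$ that is not a tip lies on $\Gamma$.** If $K=\emptyset$, this determines $\xi$. Otherwise $h$ is a one-anchor function, which we normalize as in §4.3.

If the root is real, then $(2A'+\xi)\sqrt{A'^2+1}$ is real for two values of $\xi$. This forces $A'\in\mathbb R$, which is false.

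If the root is non-real, then $B$ is not constant, by (10). On a subinterval where $B\ne A'$, differentiating $h_\xi(A')=0$ gives $\operatorname{Im}p(A')=0$. By (7), the number $(A'^2+1)(A'-B)(A'-\bar B)$ is real. This is a real relation
$$c_1|B|^2+c_2\alpha+c_3=0,\qquad (c_1,c_2)\ne(0,0),$$
and by analyticity it holds on all of $(-4\sqrt2,0)$. Letting $\xi\uparrow0$ gives $c_3=-c_1$. Since $|B|^2-1=\alpha(\alpha-2\zeta)$, we get $c_1(\alpha-2\zeta)+c_2=0$. By (11), $\alpha-2\zeta$ is not constant, a contradiction.

**Case 2: there is one whisker and its root is $\zeta$.** Then (10) determines $\xi$.

**Case 3: there are two real roots, and they coincide or one equals $\zeta$.** The surface is $\mathcal X_0$, and $(R^2)'+kP$ has a multiple zero for infinitely many $k$. So $P$ and $(R^2)'$ have a common double zero. After translating to $c=0$, we get $P=\lambda^2$ and $R^2=\lambda^4+\text{const}$. For this curve $\delta^2=1/2$ and $\operatorname{Im}A_1=\operatorname{Im}A_2$. As $2\mathbf E>\mathbf K$ at parameter $1/2$, (1) gives $\mathfrak d<0$. This contradicts $P=\lambda^2$.

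**Case 4: two whiskers have a common non-real root $B$.** Again the surface is $\mathcal X_0$. The point $B$ is a simple zero of $(R^2)'+kP$, so it is analytic in $\xi$. Differentiating $\operatorname{Im}\Phi(B)=0$ gives $\operatorname{Im}p(B)=0$, and then $R(B)$ is real by (7). So $(B,\bar B)$ is a common zero of the polynomials
$$\frac{R^2(\lambda)-R^2(\mu)}{\lambda-\mu},\qquad \frac{(R^2)'(\lambda)P(\mu)-(R^2)'(\mu)P(\lambda)}{\lambda-\mu}.$$
Their leading forms $(\lambda+\mu)(\lambda^2+\mu^2)$ and $4\lambda^2\mu^2$ are coprime, so they have finitely many common zeros. Hence $B$ is constant, and so $P(B)=0$. This contradicts (9).

**Case 5: one root is $\zeta$ and the other, $B$, is non-real.** Take a maximal open interval with this shape. It is bounded, by §§4.2–4.3. On it $P_2=(\lambda-\zeta)^2$, so $dp=\partial_\xi d\Phi$ vanishes at $\zeta$. At an endpoint of the interval,
$$Q=16(\lambda-\zeta)^4(\lambda-B)(\lambda-\bar B)/R^2,\qquad B\in\overline{\mathbb H},$$
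with $R$ as for $\mathcal X_0$. We claim that $B=\zeta$ there.

- Suppose $B\in\mathbb H\setminus\mathsf A$. Lemma 3 continues the family past the endpoint, and $P_2$ remains a square by analyticity. All zeros and poles of $Q$ stay on the zero level, with constant orders. The zero sets therefore move by an isotopy, and Lemma 2 contradicts maximality.
- Suppose $B$ is an anchor, and let $A$ be the other anchor. Since $|\operatorname{Im}p|\le\operatorname{Im}\lambda$, the differentials $dp$ have a subsequential limit, and it has no pole at $B$. It vanishes at $\zeta$, so it equals $(\lambda-\zeta)\,d\lambda/\sqrt{(\lambda-A)(\lambda-\bar A)}$. The absence of a residue at infinity gives $\zeta=\operatorname{Re}A$. But (10) gives $\zeta=\operatorname{Re}A+\operatorname{Im}A/\sqrt2$.
- Suppose $B\in\mathbb R\setminus\{\zeta\}$. As the endpoint is approached, the period of $d\Phi$ around $[\bar B,B]$ is $i(C+o(1))(\operatorname{Im}B)^2$ with real $C\ne0$. This is not real.

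This proves the claim. At the two endpoints we therefore have
$$(R^2)'+k_jP=4(\lambda-\zeta_j)^3,\qquad k_1\ne k_2 .$$
Translate so that $\zeta_1=-\zeta_2$. Subtracting the two identities shows that $P$ is even. So $c=0$, and $(R^2)'$ has no $\lambda^2$ term. Then $k_j=-12\zeta_j$, and adding the identities shows that $R^2$ is even.

The two zero sets are thus mirror images under $\lambda\mapsto-\bar\lambda$. This is impossible, since in both the whiskers lie to the left of $\Gamma$.

### 4.6 Finiteness

Parametric integrals of semialgebraic functions are definable in the o-minimal structure $\mathbb R_{\rm an,exp}$ [CM]. Apply this to integrals of $\sqrt Q$ along polygonal paths with a bounded number of edges. The parameters are the vertices and the coefficients of $Q$. Since $Q$ has at most ten zeros and poles, such paths suffice to compute all periods and $|\operatorname{Im}\Phi|$.

Consider the pairs $(\xi,Q)$ that satisfy the hypotheses of Lemma 2, apart from the one on shape. They form a definable set, and their zero sets form a definable family. By Hardt's triviality theorem [vdD, Ch. 9], this set splits into finitely many connected definable pieces on each of which the shape is constant.

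By Lemma 2, the set of $\xi$ at which $h_\xi$ has a given shape is the projection of a union of such pieces. It is therefore a finite union of points and intervals. For an irregular shape it is finite, by §4.5. This proves (b).

### 4.7 The contact segment

Let $\xi$ be regular. The function $h-\varphi$ is the potential of a positive measure $\mu$ with support $K$, for the kernel
$$G(\lambda,\lambda')=\log\Big|\frac{\lambda-\bar\lambda'}{\lambda-\lambda'}\Big| .$$
The two one-sided gradients of $h$ on a band are opposite. Writing $\partial_1$ for the horizontal derivative in $\lambda$, we get
$$4\operatorname{Im}\lambda+\mathrm{p.v.}\!\int\partial_1G\,d\mu(\lambda')=0\quad\text{on }K .$$
Take $s<\operatorname{Re}A_2$ and $\chi=\max(s-\operatorname{Re}\lambda,0)$, which vanishes near the tips. Integrate against $\chi\,d\mu$ and symmetrize:
$$4\int\chi\operatorname{Im}\lambda\,d\mu+\frac12\iint\big(\chi(\lambda)-\chi(\lambda')\big)\,\partial_1G\,d\mu\,d\mu=0 .$$
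Both factors in the double integral have the sign of $\operatorname{Re}(\lambda'-\lambda)$, or vanish. Hence $\chi=0$ on $K$. The left end of $S$ is a root, so $S\subset[\operatorname{Re}A_2,\infty)$.

Next suppose that a whisker has a real root. Normalize its tip to be $i$. Let $\ell$ be its length in the metric $|Q|^{1/2}|d\lambda|$, and suppose that $\epsilon=|A_1-A_2|$ is small.

Under the conformal map $\Phi$ of $\Omega^-$ onto a half-plane, the two sides of the whisker become an interval of length $2\ell$ centred at $\Phi(i)$. The half-disc on this interval, folded along the whisker, is the open metric ball of radius $\ell$ about $i$. It does not contain the other anchor. So the segment $[A_1,A_2]$ has length at least $\ell$.

Let $B$ be the other root, or the other anchor if there is only one whisker. By (6), on $|\lambda-i|<1/2$ the metric density is comparable, with absolute constants, to a multiple of
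$$|\lambda-B|^{1/2}\,|\lambda-A_1|^{-1/2}\,|\lambda-A_2|^{-1/2}.$$
With $r_0=|B-i|$, the length inequality gives
$$\int_0^{1/2}\Big(\frac{|r-r_0|}{r(r+\epsilon)}\Big)^{1/2}dr\le C\,(r_0+\epsilon)^{1/2}.$$
For small $\epsilon$ this fails for every $r_0$. To see this, integrate over $r<\sqrt\epsilon/2$ if $r_0\ge\sqrt\epsilon$, and over $1/4<r<1/2$ otherwise. Since $\delta\ge\epsilon/(2+\epsilon)$, this proves (d). ∎

## 5. The finite-gap model

We treat two regimes together. In both, $\theta=T\vartheta$ with $T\to+\infty$.

- For Theorem B, $T=t$ and $h=h_\xi$.
- For Theorem C, $T=-x$, $\vartheta=-\lambda$, $\varphi=\operatorname{Im}\vartheta$, and $h=-|\operatorname{Im}p|$ for the surface $\mathcal X_0$. By §4.1, $K$ is floating if $\mathfrak d>0$, with $d=c+i\sqrt{\mathfrak d}$. If $\mathfrak d<0$, it has the two real roots $c\pm\sqrt{-\mathfrak d}$.

Let $\gamma$ be a simple arc joining the anchors that consists of $K$, $S$ and at most one further arc in $\Omega^+$, the *gap*. Such an arc exists for each regular shape. Put $w=w_\gamma$.

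**Model problem.** Find $N$, holomorphic off $K\cup\bar K\cup S$ with $N(\infty)=I$, such that:

- $N_+=N_-J(w_+e^{2i\theta})$ on $K$, with the reflected jump on $\bar K$;
- $N_+=N_-D^{\sigma_3}$ on $S$;
- at a tip $A$ the first column is bounded and the second is $O(|\lambda-A|^{-1/2})$, with the columns exchanged at $\bar A$;
- $N=O(|\lambda-e|^{-1/4})$ at every other endpoint $e$.

We define $\mathcal U=2i\lim_{\lambda\to\infty}\lambda N_{12}$. This is the usual finite-gap problem. The standard construction [DIZ] expresses $\mathcal U$ as an exponential times a quotient of theta functions, but we do not need that formula.

Let $g=\Phi-\vartheta$ with $g(\infty)=0$, so that $\operatorname{Im}g=h-\varphi$. It is single-valued off a conjugation-symmetric tree containing $K\cup\bar K\cup S$, and $g^*=g$.

**Lemma 4.** The model problem has a unique solution for every $T$, and $\det N=1$. The matrix $W=Ne^{iTg\sigma_3}$ is almost periodic in $T$, and it is bounded uniformly in $T$ away from the endpoints.

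*Proof.* On each band $\Phi_++\Phi_-$ is a real constant. On each other edge of the tree $\Phi_+-\Phi_-$ is a real constant. Call these constants $\omega_j$. The jumps of $W$ are those of the model at $\theta=0$, modified by the unimodular numbers $e^{iT\omega_j}$. Let $\mathbb T$ be the closure of the set of vectors $(e^{iT\omega_j})_j$. We solve the problem for $W$ at every point of the compact set $\mathbb T$.

At $\theta=0$ there is a local solution $M$ of determinant one near each endpoint.

- At a tip, $M=L(w/2)\,U(-1/w)$.
- At a non-real root $B$, $M=(\lambda-B)^{\sigma_3/4}C\,w_+^{\sigma_3/2}$, where the constant matrix $C$ diagonalizes $J(1)$.
- At $\zeta$, if it is an end of $S$, $M=\eta^{\sigma_3}$ with $\eta_+/\eta_-=D$ on $S$.
- At a real root, orient the band so that $S$ is on its $+$ side. Take $M=\eta^{\sigma_3}$ on the $-$ side. On the $+$ side take $M=\eta^{\sigma_3}J(w_+)$ above $S$ and $M=\eta^{\sigma_3}J(\lambda/w_+^*)$ below it. The jump on $S$ then requires $\eta_+/\eta_-=|\varrho|^2/D$.

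Here $w_+$ is continued analytically, and $\eta$ is the exponential of a Cauchy integral over $S$. Its jump is positive, so $\eta^{\pm1}$ is bounded.

Multiplying $M$ by piecewise constant unitary diagonal matrices gives local solutions at every point of $\mathbb T$. Any local row solution is a holomorphic combination of their rows, since the coefficients have no jump and are $O(|\lambda-e|^{-1/2})$. So the row solutions are the sections of a holomorphic vector bundle of rank two and degree zero on the sphere. By the Birkhoff–Grothendieck theorem, this bundle is trivial unless a nonzero section $(a,b)$ vanishes at infinity.

Suppose there is such a section. By the reflection symmetry, which persists on all of $\mathbb T$, the row $(-\lambda b^*,a^*)$ is also a section. Their determinant $aa^*+\lambda bb^*$ is entire and vanishes at infinity. Taking $\lambda$ large and positive gives $a=b=0$.

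Thus $W$ exists and is unique. The transition matrices depend continuously on the point of $\mathbb T$, hence so does $W$. ∎

Within a sector, $Q_\xi$ is continuous and its zeros have constant orders, so all the contours vary continuously. We may then treat $\xi$ as a further compact parameter. Lemma 4 and the estimates below are therefore locally uniform in $\xi$.

## 6. Proof of Theorems B and C

### 6.1 Lenses

Take a thin lens around $K$ that is pinched at the roots but contains a full neighbourhood of each tip. Take another lens above $S$. Near a real root, let the two lenses share a boundary arc. Define
$$X=\begin{cases}Y\,U(-e^{-2i\theta}/w)&\text{in the lens of }K,\\ Y\,U(-\tilde we^{-2i\theta}/D)&\text{in the lens above }S,\\ Y&\text{elsewhere in }\mathbb H,\end{cases}$$
with the reflected factors below.

We have $w_+=-w_-$ on $K$ and $U(-1/s)L(s)U(-1/s)=J(s)$. Together with (4), this shows that $X$ has the jumps of $N$ on $K\cup\bar K\cup S$. It also has the behaviour of $N$ at the tips. So $XN^{-1}$ is holomorphic near each tip, and no local parametrix is needed there. This use of the square-root weight follows [BGO].

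The other jumps of $X$ in $\mathbb H$ are of two kinds. On the gap, where $h>0$, the jump is $L(w_+e^{2i\theta})$. On the lens boundaries, where $h<0$, it is $U(qe^{-2i\theta})$ with $q$ bounded.

By Lemma 4, the two columns of $N$ are $O(e^{T(h-\varphi)})$ and $O(e^{-T(h-\varphi)})$. Hence the jump of $XN^{-1}$ is
$$I+O(e^{-2T|h|})\tag{12}$$
outside fixed discs around the roots and the ends of $S$. The same bound holds on the reflected contours.

We use the standard small-norm estimate. If a normalized error matrix $\mathcal E$ equals $XN^{-1}$ near infinity and its jump $V$ is uniformly close to $I$, then
$$u-\mathcal U=-\frac1\pi\int V_{12}\,d\lambda+O(\|V-I\|_{L^2}^2).\tag{13}$$

### 6.2 Vacuum and floating cases

Here no discs are needed, so (12) and (13) give an exponentially small error.

For the rate in the floating case, follow the two steepest descent curves of $h$ from $d$. They meet no other critical point, and $h\to-\infty$ along them. Join them far out, within $\{h<h(d)\}$.

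The resulting Jordan curve separates the two ascent directions at $d$. By the maximum principle it therefore encloses $K$. Use it as the lens boundary. On it $h\le h(d)<0$, so the error is $O(e^{2Th(d)})$. This proves the first two rows of Theorem B, and Theorem C(1).

### 6.3 Non-real roots

At a non-real root $B$, the function $Q$ has a simple zero, so $\Phi-\Phi(B)$ has exact order $(\lambda-B)^{3/2}$. After conjugation by $(w_+e^{2i\theta})^{\sigma_3/2}$, the jumps of $X$ are $J(1)$ on the band, $L(1)$ on the gap and $U(\pm1)$ on the lens boundaries.

This is the standard Airy problem [De, Ch. 7]. Its parametrix $\mathcal P$ has exactly these jumps. It satisfies $\mathcal PN^{-1}=I+O(T^{-1})$ on a fixed circle around $B$, uniformly by Lemma 4. Use it at $B$ and its reflection at $\bar B$. If $S=\emptyset$, then (13) gives the error $O(T^{-1})$.

### 6.4 The ends of $S$

Let $e$ be an end of $S$, and let $M$ be the local solution from Lemma 4. Let $\Phi_e$ be holomorphic near $e$, with $\Phi_e(e)=0$ and $\operatorname{Im}\Phi_e=h$ where $M$ is diagonal. Where $M$ is antidiagonal, $\operatorname{Im}\Phi_e=-h$. Since $Q$ has a double zero at $e$, we can write $\Phi_e=\varepsilon s^2/4$, with $\varepsilon=\pm1$ and $s$ a real local coordinate.

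Put $G=e^{-iT\Phi_e\sigma_3}Me^{i\theta\sigma_3}$. Then $N=HG$, where $H$ is holomorphic near $e$ and $\det H=1$. By Lemma 4, $H$ is bounded and almost periodic in $T$.

The function $\eta$ has the form $s^{i\nu}(\eta_0+O(|s|^{1/2}))$ with $\eta_0\neq0$. The exponent $\nu=\nu_e$ is real, and
$$2\pi|\nu_e|=\begin{cases}\log\big(1+|\varrho(\sqrt e)|^{2}\big)&\text{if }e=\zeta,\\ \log\big(1+|\varrho(\sqrt e)|^{-2}\big)&\text{if }e\text{ is a root.}\end{cases}$$

Near $e$, the matrix $XG^{-1}$ jumps only on four arcs. We take them to be the rays $\arg s=\pm\pi/4,\pm3\pi/4$. The jumps are alternately upper and lower unipotent, with off-diagonal entries
$$\big(s_j+O(|s|^{1/2})\big)\big(s^{2i\nu}e^{-i\varepsilon Ts^2/2}\big)^{\pm1}.$$
Each exponential has modulus $e^{-T|s|^2/2}$.

The constants $s_j$ satisfy the cyclic relation with formal monodromy $s^{i\nu\sigma_3}$. Indeed, in each sector $Xe^{-i\theta\sigma_3}$ is the holomorphic matrix $Y_0e^{-i\theta\sigma_3}$ times a factor that has a limit at $e$. So the product of its jumps, frozen at $e$, is $I$.

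We now use the classical parabolic cylinder model [DZ], [FIKN, Ch. 9]. For real $\nu\ne0$ and constants satisfying the cyclic relation, the problem on these rays with entries $s_j(\varsigma^{2i\nu}e^{-i\varepsilon\varsigma^2/2})^{\pm1}$ has a bounded solution
$$\Psi(\varsigma)=I+\frac1\varsigma\begin{pmatrix}0&\beta_1\\ \beta_2&0\end{pmatrix}+O(\varsigma^{-2}),\qquad|\beta_1\beta_2|=|\nu| .$$
In the disc around $e$, take
$$\mathcal P=H\,T^{-i\nu\sigma_3/2}\,\Psi(\sqrt T s)\,T^{i\nu\sigma_3/2}\,G,\qquad \mathcal E=X\mathcal P^{-1}.$$

On the rays, $V-I=O(|s|^{1/2}e^{-T|s|^2/2})$. This is $O(T^{-1/4})$ in $L^\infty$, $O(T^{-1/2})$ in $L^2$ and $O(T^{-3/4})$ in $L^1$. On the circle, $V-I=O(T^{-1/2})$, with leading term given by the expansion of $\Psi$. Evaluating (13) by residues gives
$$u-\mathcal U=T^{-1/2}\sum_{e\in\partial S}\Big(\kappa_eH_{11}(e)^2\,T^{-i\nu_e}+\kappa_e'H_{12}(e)^2\,T^{i\nu_e}\Big)+O(T^{-3/4}),\tag{14}$$
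with nonzero constants $\kappa_e,\kappa'_e$. This completes the proof of Theorem B and gives the upper bound in Theorem C(2).

### 6.5 Optimality

Suppose that $|\nu_e|$ differs at the two ends of $S$, as it does under the last hypothesis of Theorem C(2). The four exponents $\pm\nu_e$ in (14) are then distinct.

For an almost periodic function $F$, consider the logarithmic mean
$$\lim_{L\to\infty}\frac1{\log L}\int_1^LF(T)\,T^{i\tau}\,\frac{dT}T .$$
It is zero for real $\tau\ne0$ and equals the mean of $F$ for $\tau=0$. To see this, check it on exponentials and approximate uniformly.

So the logarithmic mean of $T|u-\mathcal U|^2$ equals the mean of
$$\sum_e\big(|\kappa_e|^2|H_{11}(e)|^4+|\kappa_e'|^2|H_{12}(e)|^4\big).$$
This is positive, because $H$ is bounded and has determinant one. Hence $u-\mathcal U$ is not $o(T^{-1/2})$.

Finally, $\mathcal U$ is almost periodic in $T$, and an almost periodic function that tends to zero vanishes. So any almost periodic function asymptotic to $u$ equals $\mathcal U$. This proves Theorem C(2). The same argument shows that the rate $t^{-1/2}$ in Theorem B is optimal on every ray where the two values of $|\nu_e|$ differ. ∎

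## References

- [BGO] M. Bertola, T. Grava, G. Orsatti, *$\bar\partial$-problem for the focusing nonlinear Schrödinger equation and soliton shielding*, Proc. R. Soc. A 481 (2025), 20240764; arXiv:2409.14825.
- [BKS] A. Boutet de Monvel, V. Kotlyarov, D. Shepelsky, *Focusing NLS equation: long-time dynamics of step-like initial data*, Int. Math. Res. Not. (2011).
- [BT] M. Bertola, A. Tovbis, *Dirichlet energy and focusing NLS condensates of minimal intensity*, arXiv:2412.19373.
- [CM] R. Cluckers, D. J. Miller, *Stability under integration of sums of products of real globally subanalytic functions and their logarithms*, Duke Math. J. 156 (2011); arXiv:0911.4373.
- [CTV] M. Conti, S. Terracini, G. Verzini, *A variational problem for the spatial segregation of reaction-diffusion systems*, Indiana Univ. Math. J. 54 (2005).
- [De] P. Deift, *Orthogonal Polynomials and Random Matrices: A Riemann–Hilbert Approach*, Courant Lecture Notes 3, 1999.
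- [DIZ] P. Deift, A. Its, X. Zhou, *A Riemann–Hilbert approach to asymptotic problems arising in the theory of random matrix models, and also in the theory of integrable statistical mechanics*, Ann. of Math. 146 (1997).
- [DZ] P. Deift, X. Zhou, *A steepest descent method for oscillatory Riemann–Hilbert problems*, Ann. of Math. 137 (1993).
- [FIKN] A. Fokas, A. Its, A. Kapaev, V. Novokshenov, *Painlevé Transcendents: The Riemann–Hilbert Approach*, AMS, 2006.
- [KR] S. Kamvissis, E. Rakhmanov, *Existence and regularity for an energy maximization problem in two dimensions*, arXiv:0907.5571.
- [O] G. Orsatti, *Soliton gas for the nonlinear Schrödinger equation*, PhD thesis, SISSA, 2023.
- [vdD] L. van den Dries, *Tame Topology and O-minimal Structures*, Cambridge University Press, 1998.
- [W] M. Wolf, *On the existence of Jenkins–Strebel differentials using harmonic maps from surfaces to graphs*, Ann. Acad. Sci. Fenn. 20 (1995).
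- [WW] D.-S. Wang, X. Wang, *Soliton gas for the derivative nonlinear Schrödinger equation: continuum $\bar\partial$-problem, genus reduction and asymptotics*, arXiv:2606.24435.
- [YGW] D. Yan, X. Geng, J. Wei, *Large-space and large-time asymptotics for the focusing nonlinear Schrödinger soliton gas*, arXiv:2605.21091.
- [Z] X. Zhou, *The Riemann–Hilbert problem and inverse scattering*, SIAM J. Math. Anal. 20 (1989).
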